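\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks

\begin{document}

\title[Strong solvability for critical incompressible drifts]{A dichotomy for strong solvability of SDEs with critical incompressible drift}
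\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study SDEs in $\R^d$, $d\ge2$, with additive Brownian noise and drift $Kb$. The field $b\in L^\infty_tL^d_x$ is divergence-free, is supported in a paraboloid with vertex at the starting point, and obeys scale-invariant derivative bounds. We prove that a strong solution exists for every amplitude $K$ if and only if the logarithmic time average of $\|b(t)\|_{L^d}$ has lower limit zero at the initial time. Otherwise, for all large $|K|$, there is a weak solution unique in law but no strong solution. In particular, every nonzero smooth, compactly supported, divergence-free self-similar profile destroys strong solvability at large amplitude, and its top Lyapunov exponent tends to infinity.

Nothing is assumed about the dynamics of the profile. The proof rests on a monotonicity formula for the determinant of conditionally independent cotangent vectors, and on unique continuation for flows preserving a Sobolev metric.
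\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $W$ be a standard Brownian motion in $\R^d$, $d\ge2$. This paper concerns the equation
\begin{equation}\label{eq:sde}
 X_t=K\int_0^t b(r,X_r)\dd r+W_t,\qquad 0\le t\le1,
\end{equation}
where $b$ is a divergence-free vector field, singular at $(t,x)=(0,0)$, and $K\in\R$ is its amplitude.

Brownian scaling replaces $b$ by $\lambda b(\lambda^2t,\lambda x)$ and preserves the norms of $L^r_tL^p_x$ with $d/p+2/r=1$. For $r<\infty$ these norms become small on short time intervals, so the amplitude plays no role. At the endpoint $L^\infty_tL^d_x$ this is no longer so. The question we address is which incompressible drifts at the endpoint can be treated without a smallness condition.

\medskip

Krylov--R\"ockner \cite{KR} proved strong well-posedness in the subcritical range. For $d\ge3$, R\"ockner--Zhao \cite{RZ} reached the critical line, including $C_tL^d_x$. Krylov \cite{Kr} and Kinzebulatov--Madou \cite{KM} treat larger critical classes under smallness of a Morrey norm or a form bound. The case of large $L^\infty_tL^d_x$ norm was left open in \cite{BFGM}, and it was conjectured in \cite[Remark 1.2(ii)]{RZ} that incompressibility makes smallness unnecessary.

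Luo--Zhao \cite{LZ} recently disproved this conjecture. Their drift is a large multiple of $t^{-1/2}B(x/\sqrt t)$, where $B$ is an explicit differential rotation. They use its symmetry to reduce the tangent dynamics to an elliptic diffusion, show that the top Lyapunov exponent is positive, and apply the random SRB theorem. Earlier, Hess-Childs--Rowan \cite{HR} had used alternating shears to construct drifts of negative H\"older regularity with no strong solution. These examples leave open the possibility that failure is caused by special dynamics, and that a further structural condition would restore the conjecture.

We show that this is not the case. Among localized drifts with scale-invariant derivative bounds, smallness can be dispensed with exactly when the critical norm is already arbitrarily small in logarithmic average. The shape of the drift does not enter the criterion.

\medskip

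Our argument also gives a result on Lyapunov exponents. For noisy planar Hamiltonian systems, asymptotics were obtained by Baxendale--Goukasian \cite{BG}. The closest general method is that of Bedrossian--Blumenthal--Punshon-Smith \cite{BBP}; see \cite{BW,VP} for further work based on it. They relate the exponent to the Fisher information of the projective process. Under a H\"ormander condition on that process they obtain an invariant density in the zero-noise limit, and they exclude this density by the shear present in their models. We follow their scheme of compactness and rigidity. In our setting, however, neither a bracket condition nor shear is given, and the limiting measure may be singular.

\subsection{Main results}

A \emph{weak solution} of \eqref{eq:sde} consists of a continuous adapted process $X$ and a Brownian motion $W$ on a filtered probability space for which \eqref{eq:sde} holds. It is \emph{strong} if $X$ is adapted to the completed filtration of $W$. Uniqueness in law and pathwise uniqueness always refer to the class of all weak solutions.

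\begin{assumption}\label{ass}
The field $b$ is smooth on $(0,1]\times\R^d$ and $\Div b(t,\cdot)=0$. There are constants $R$ and $C_k$ such that $b(t,x)=0$ for $|x|\ge R\sqrt t$ and
\[
 |\nabla^kb(t,x)|+t\,|\partial_t\nabla^kb(t,x)|\le C_k\,t^{-\frac{1+k}2},\qquad k\ge0.
\]
\end{assumption}

These conditions are scale invariant and imply $b\in L^\infty_tL^d_x$. Put
\begin{equation}\label{eq:ell}
 \ell(b):=\liminf_{\eps\downarrow0}\frac1{\log(1/\eps)}\int_\eps^1\|b(t)\|_{L^d}\frac{\mathrm dt}t.
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let Assumption~\ref{ass} hold. For every $K$, equation \eqref{eq:sde} has a weak solution, which is unique in law. Moreover:
\begin{enumerate}[(i)]
\item If $\ell(b)=0$, then for every $K$ there is a strong solution and pathwise uniqueness holds.
\item If $\ell(b)>0$, then there is $K_0$, depending only on $d$, $R$, $(C_k)$ and $\ell(b)$, with the following property. For every $|K|\ge K_0$, equation \eqref{eq:sde} has no strong solution on any interval $[0,\tau]$, $\tau>0$, and pathwise uniqueness fails.
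\end{enumerate}
\end{theorem}

A self-similar drift has constant $L^d$ norm. We therefore obtain the following statement, which contains \cite[Theorem 1.2]{LZ}.

\begin{corollary}\label{cor:ss}
Let $B\in C_c^\infty(\R^d;\R^d)$ be any nonzero divergence-free field, and let $b(t,x)=t^{-1/2}B(x/\sqrt t)$. Then \eqref{eq:sde} has no strong solution when $|K|$ is large. Consequently, a vector space of drifts on which strong existence holds contains no drift of this form.
\end{corollary}

The dynamical counterpart of this corollary is our second theorem.

\begin{theorem}\label{thm:lyap}
Let $B$ be as in Corollary~\ref{cor:ss}, let $\beta$ be a Brownian motion in $\R^d$, and let $\lambda_K$ be the top Lyapunov exponent of the stochastic flow of
\[
 \mathrm dZ_s=\bigl(-Z_s/2+KB(Z_s)\bigr)\dd s+\mathrm d\beta_s.
\]
Then $\lambda_K\to\infty$ as $|K|\to\infty$.
\end{theorem}

\begin{remark}
Some localization is needed: the shear $t^{-1/2}\sin(x_2/\sqrt t)\,e_1$ gives an explicit strong solution for every $K$. We make no claim for drifts in $L^\infty_tL^d_x$ that violate Assumption~\ref{ass}. The threshold $K_0$ comes from a compactness argument and is not explicit.
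\end{remark}

\subsection{Main ideas and proof strategy}

As in \cite{LZ}, we pass to logarithmic time, where \eqref{eq:sde} becomes a smooth equation on $(-\infty,0]$. Part (i) then follows from Gronwall's inequality. For part (ii), we first show that strong solvability bounds the growth rate of tangent vectors by a constant independent of $K$. Since $b$ need not be self-similar, this bound is obtained for a limit of time translates of the rescaled drift.

Bounded growth yields, as $|K|\to\infty$, an invariant measure for the projectivized flow of a nonzero profile $B$, with finite Fisher information in the position variable. This alone is not enough. The measure could be carried by different subspaces in different regions of space, and each region could then support a different shear.

The main step is to exclude such a patchwork. In a subspace of dimension $k$ containing the values of the drift, take $k$ copies of the cotangent vector which are independent given the current position. The expected logarithm of their determinant is nondecreasing in time, and its derivative is a logarithmic energy. This energy controls the law of the line annihilated by $k-1$ of the copies. For the limit of that law, a subspace which is charged somewhere is charged everywhere.

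Such a measure produces a Sobolev metric, on the translates of one fixed subspace, for which the flow of $B$ is isometric. A Killing field of a smooth metric cannot vanish on an open set unless it is zero. The usual proof uses curvature, which is not available here. We replace it by comparing the variation of the Jacobian along lines with its variation along orbits, using the maximal ergodic theorem. The conclusion $B=0$ is the desired contradiction.

\smallskip

\noindent\emph{Organization of the paper.} Part~\ref{part:well} proves weak well-posedness and Theorem~\ref{thm:main}(i). In Part~\ref{part:ill}, Section~\ref{sec:slow} derives the growth bound, Section~\ref{sec:det} constructs the invariant measure, and Section~\ref{sec:rigid} proves the rigidity theorem. Section~\ref{sec:end} completes the proofs. Appendix~\ref{app} contains the parabolic estimates used in Section~\ref{sec:det}.

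\part{Well-posedness}\label{part:well}

\section{Rescaling and uniqueness}\label{sec:log}

Put $B_s(z):=e^{s/2}b(e^s,e^{s/2}z)$ for $s\le0$, and $B_s:=B_0$ for $s>0$. For suitable constants $C_k'$, this path belongs to the set $\HH$ of all families $\theta=(\theta_s)_{s\in\R}$ of smooth divergence-free fields that vanish for $|z|\ge R$ and satisfy
\[
 \|\theta_s\|_{C^k}\le C_k',\qquad \|\theta_s-\theta_r\|_{C^k}\le C_k'|s-r|,\qquad k\ge0.
\]
With convergence in every $C^k$, locally uniformly in $s$, the set $\HH$ is a compact metric space. The shift $(\mathsf S\theta)_s:=\theta_{s+1}$ is a homeomorphism of $\HH$. Let $b_*$ bound both $\|\theta_s\|_\infty$ and $\|\theta_s\|_d$ on $\HH$. Note that
\[
 \ell(b)=\liminf_{n\to\infty}\frac1n\int_{-n}^0\|B_s\|_d\dd s.
\]

For a weak solution of \eqref{eq:sde}, the process $Z_s:=e^{-s/2}X_{e^s}$ satisfies
\begin{equation}\label{eq:log}
 \mathrm dZ_s=\bigl(-Z_s/2+KB_s(Z_s)\bigr)\dd s+\mathrm d\beta_s,\qquad s\le0,
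\end{equation}
with Brownian increments $\beta_s-\beta_r=\int_{e^r}^{e^s}t^{-1/2}\dd W_t$. Since $|b(t,x)|\le b_*t^{-1/2}$,
\begin{equation}\label{eq:ou}
 |Z_s-e^{-s/2}W_{e^s}|\le2|K|b_*.
\end{equation}
The process $e^{-s/2}W_{e^s}$ is a stationary Ornstein--Uhlenbeck process, so the laws of the $Z_s$ are tight. Let $P_{r,s}$ be the transition kernel of \eqref{eq:log}.

\begin{lemma}\label{lem:weak}
If $(\rho_n)$ and $(\rho_n')$ are tight sequences of probability measures, then
\begin{equation}\label{eq:forget}
 \lim_{n\to\infty}\|\rho_nP_{-n,s}-\rho_n'P_{-n,s}\|_{\mathrm{TV}}=0,\qquad s\le0.
\end{equation}
Equation \eqref{eq:sde} has a weak solution, unique in law.
\end{lemma}

\begin{proof}
Couple two solutions of \eqref{eq:log} by reflection \cite{LR}. Until they meet, their distance satisfies $\mathrm dr\le(2|K|b_*-r/2)\dd s+2\dd w$, with $w$ a scalar Brownian motion. The solution of the corresponding equality reaches zero almost surely, and its hitting time increases with the initial point. This proves \eqref{eq:forget}. By \eqref{eq:ou} and \eqref{eq:forget}, the law of each $Z_s$ is the same for all weak solutions. Since \eqref{eq:log} has Lipschitz coefficients, uniqueness in law follows.

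For existence, replace $b$ by $b\mathbf 1_{\{t\ge\eps\}}$. The bound $|b|\le b_*t^{-1/2}$ makes the joint laws of the solutions and $W$ tight. By dominated convergence, every limit as $\eps\downarrow0$ solves \eqref{eq:sde}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $Z,Z'$ come from two solutions with the same $W$. By \eqref{eq:ou} and Gronwall's inequality, for $-n\le s\le0$,
\[
 |Z_s-Z_s'|\le4|K|b_*\exp\Bigl(-\frac{s+n}2+|K|\int_{-n}^0\|\nabla B_r\|_\infty\dd r\Bigr).
\]
The uniform $C^2$ bound and interpolation give $|K|\,\|\nabla B_r\|_\infty\le\frac14+C\|B_r\|_d$, with $C$ depending on $K$. As $\ell(b)=0$, the right-hand side above tends to zero along a sequence $n\to\infty$. Thus pathwise uniqueness holds. Lemma~\ref{lem:weak} and the Yamada--Watanabe theorem give a strong solution.
\end{proof}

\part{Ill-posedness}\label{part:ill}

We write $\PP(V)$ for the projective space of a subspace $V\subset\R^d$, put $\PP:=\PP(\R^d)$, and denote the line through $v\ne0$ by $[v]$. For $\theta\in\HH$ we consider the forward system
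\begin{equation}\label{eq:forward}
 \mathrm dZ_s=\bigl(-Z_s/2+K\theta_s(Z_s)\bigr)\dd s+\mathrm d\beta_s,\qquad
 \dot J_s=K\nabla\theta_s(Z_s)J_s,\quad J_0=I.
\end{equation}
The derivative of the flow of the first equation is $e^{-s/2}J_s$.

We shall use the following elementary fact twice. If $B\in C_c^\infty(\R^d;\R^d)$ and $V\ne\{0\}$ is a subspace, then
\begin{equation}\label{eq:range}
 \nabla B(z)V\subset V\ \text{ for all }z\quad\Longleftrightarrow\quad B(z)\in V\ \text{ for all }z.
\end{equation}
Indeed, under the first condition $B$ modulo $V$ is constant on lines parallel to $V$, and it vanishes far away. If these conditions hold and $\Div B=0$, then $\nabla B|_V$ has trace zero. In particular, $J_s$ preserves
\[
 E_\theta:=\operatorname{span}\{\theta_s(z):s\ge0,\ z\in\R^d\}
\]
and has determinant one on it.

\section{Strong solutions and the growth of tangent vectors}\label{sec:slow}

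\begin{definition}
A path $\theta\in\HH$ is \emph{$(K,\Lambda)$-slow} if, for Lebesgue almost every initial point $Z_0=z$ in \eqref{eq:forward},
\[
 \limsup_{T\to\infty}\frac1T\log\bigl\|J_T|_{E_\theta}\bigr\|\le\Lambda\qquad\text{a.s.}
\]
It is \emph{$\alpha$-active} if $\liminf_{T\to\infty}T^{-1}\int_0^T\|\theta_s\|_d\dd s\ge\alpha$.
\end{definition}

Throughout this section we assume that $\ell:=\ell(b)>0$, that $K\ne0$, and that \eqref{eq:sde} has a strong solution. The aim is to produce a slow and active path. Constants denoted by $C$ may depend on $K$ here.

\subsection{A stationary measure}

Let $Z$ be the rescaled strong solution. Let $Z^n$ solve \eqref{eq:log} on $[-n,0]$ with the same noise and with $Z^n_{-n}=Z_{-n}+e_1$.

\begin{lemma}\label{lem:merge}
We have $Z_0^n-Z_0\to0$ in probability.
\end{lemma}

\begin{proof}
Let $\mathcal G_m$ be generated by the increments of $\beta$ on $[-m,0]$. Together these $\sigma$-fields generate that of $W$. Given $\eps>0$, strong solvability therefore provides $m$ and a $\mathcal G_m$-measurable $F$ with $\bP(|Z_0-F|>\eps)\le\eps$.

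The variables $Z_0$ and $Z_0^n$ are obtained by applying the same $\mathcal G_m$-measurable map to $Z_{-m}$ and $Z^n_{-m}$. The latter are independent of $\mathcal G_m$, and the total variation distance of their laws tends to zero by \eqref{eq:forget}. Hence $\bP(|Z_0^n-F|>\eps)\le2\eps$ for large $n$.
\end{proof}

On $\mathbb Y:=\HH\times\R^d\times\PP$, let $\mathsf T$ be the Markov kernel that sends $(\theta,z,[v])$ to $(\mathsf S\theta,Z_1,[J_1v])$, where \eqref{eq:forward} starts at $z$. This kernel is Feller. Define the bounded continuous functions
\[
 q(\theta,z,[v]):=\bE\log\frac{|J_1v|}{|v|},\qquad a(\theta):=\int_0^1\|\theta_s\|_d\dd s.
\]

\begin{lemma}\label{lem:pi}
There is a $\mathsf T$-invariant probability $\pi$ with $\int q\dd\pi\le\frac12$ and $\int a\dd\pi\ge\ell$.
\end{lemma}

\begin{proof}
Choose $1$-Lipschitz functions $\varphi_i:\mathbb Y\to[-1,1]$, $i\ge1$, that separate probability measures. The difference $\eta:=Z^n-Z$ never vanishes. For integers $j$ in the relevant range put
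\[
 Y_j:=(\mathsf S^jB,Z_j,[\eta_j]),\qquad
 \Delta^0_j:=\log\frac{|\eta_{j+1}|}{|\eta_j|},\qquad \Delta^i_j:=\varphi_i(Y_{j+1}),
\]
and let $\bE_j$ denote conditional expectation given $W$ up to time $e^j$. The first two derivatives of the flow over a unit interval, and of its inverse, have deterministic bounds. Thus $|\Delta^0_j|\le C$, and Taylor's formula gives
\begin{equation}\label{eq:taylor}
 \bigl|\bE_j\Delta_j^0-q(Y_j)+\tfrac12\bigr|+\bigl|\bE_j\Delta_j^i-\mathsf T\varphi_i(Y_j)\bigr|\le C|\eta_j|.
\end{equation}

Fix $N\ge1$ and put $\delta:=1/N$. We choose in turn $M$, $m_0\ge N$ and $n$, so that each of the following events has probability at least $3/4$:
\begin{enumerate}[(a)]
\item $\sum_{j=-m}^{-1}|Z_j|\le Mm$ for all $m\ge1$;
\item $\bigl|\sum_{j=-m}^{-1}(\Delta_j^i-\bE_j\Delta_j^i)\bigr|\le\delta m$ for all $m_0\le m\le n$ and $0\le i\le N$;
\item $|\eta_0|<\delta e^{-Cm_0}$.
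\end{enumerate}
For (a), use \eqref{eq:ou} and the ergodic theorem; $M$ does not depend on $N$. For (b), use Azuma's inequality and sum over $m$; $m_0$ does not depend on $n$. For (c), use Lemma~\ref{lem:merge}.

Take an outcome in all three events, and let $m$ be the least positive integer with $|\eta_{-m}|\ge\delta$. Since $|\eta_{-n}|=1$, we have $m\le n$, and (c) gives $m>m_0$. Also $|\eta_j|\le e^C\delta$ for $-m\le j\le0$, and $\sum_{j=-m}^{-1}\Delta_j^0\le0$. Let $\pi_N$ be the empirical measure of $Y_{-m},\dots,Y_{-1}$. By (b) and \eqref{eq:taylor}, with a larger $C$,
\[
 \int q\dd\pi_N\le\frac12+\frac CN,\qquad
 \Bigl|\int(\mathsf T\varphi_i-\varphi_i)\dd\pi_N\Bigr|\le\frac CN,\quad 1\le i\le N.
\]
Moreover $\int a\dd\pi_N=m^{-1}\int_{-m}^0\|B_s\|_d\dd s$ with $m>N$. By (a) the sequence $(\pi_N)$ is tight, and any limit point has the required properties.
\end{proof}

\subsection{The slow subspace}

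The measure $\pi$ controls the growth of one direction. To control all of $E_\theta$, we consider the subspace spanned by its conditional measures, in the spirit of Furstenberg--Kifer \cite{FK}.

\begin{proposition}\label{prop:slow}
There is a path in $\HH$ which is $(K,b_*/\ell)$-slow and $\ell/2$-active.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:pi} gives $\int(a-\ell/2-\ell q)\dd\pi\ge0$. Replace $\pi$ by an ergodic component for which this inequality holds, and put $\lambda:=\int q\dd\pi$. Then
\begin{equation}\label{eq:component}
 b_*\ge\int a\dd\pi\ge\ell/2+\ell\lambda.
\end{equation}
Let $\bar\pi$ be the marginal of $(\theta,z)$, and let $V(\theta,z)\neq\{0\}$ be the smallest subspace whose projective space carries the conditional law of $[v]$. The transition densities of $Z$ are positive, so $\bar\pi$ is equivalent to the product of its $\theta$-marginal with Lebesgue measure.

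Start the chain with law $\pi$. The noise is independent of the initial state. Stationarity, the ergodic theorem and Fubini's theorem thus show that, for $\bar\pi$-almost every $(\theta,z)$, almost surely,
\begin{equation}\label{eq:V}
 J_nV(\theta,z)\subset V(\mathsf S^n\theta,Z_n)\ \text{ for all }n,\qquad
 \lim_{n\to\infty}\frac1n\log\bigl\|J_n|_{V(\theta,z)}\bigr\|=\lambda.
\end{equation}
The two subspaces in the inclusion have dimensions with the same law, so they are equal.

Fix such a pair $(\theta,z)$ and an integer $n\ge1$, and write $V=V(\theta,z)$. For a measurable path $c:[0,n]\to\R^d$, let $J[c]$ be the solution at time $n$ of $\dot J=K\nabla\theta_s(c_s)J$, $J_0=I$. The map $c\mapsto J[c]$ is continuous under almost everywhere convergence. By Girsanov's theorem, the law of $Z|_{[0,n]}$ is equivalent to Wiener measure started at $z$. Hence, for some endpoint $y$, we have $J[c]V=V(\mathsf S^n\theta,y)$ for almost every Brownian bridge $c$ from $z$ to $y$. By continuity this identity extends first to every continuous path from $z$ to $y$, and then to every step function $c$.

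A constant path in $\{|x|>R\}$ has $J[c]=I$. Therefore $J[c]V=V$ for every step function. Let $c$ equal $x$ on $[s,s+h]$ and lie in $\{|x|>R\}$ at other times. Letting $h\downarrow0$ gives $\nabla\theta_s(x)V\subset V$. Since $n$, $s$ and $x$ are arbitrary, \eqref{eq:range} yields $E_\theta\subset V$ and $\det J_n|_V=1$.

In particular $\lambda\ge0$. By \eqref{eq:component}, $\lambda\le b_*/\ell$ and $\int a\dd\pi\ge\ell/2$. Now \eqref{eq:V} and the ergodic theorem for $a$ show that almost every $\theta$ has both properties.
\end{proof}

\section{The determinant estimate and the limiting measure}\label{sec:det}

We now extract from a slow path bounds that are uniform in $K$. Fix $\Lambda>0$, and let $\theta$ be $(K,\Lambda)$-slow with $E:=E_\theta\ne\{0\}$. A nonzero compactly supported divergence-free field cannot take its values in a line, so $k:=\dim E\ge2$. We identify $E$ isometrically with $\R^k$. In this section, constants do not depend on $K$ or $\theta$.

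\subsection{Conditionally independent copies}

Let $(Z_0,\xi_0)$ be standard Gaussian in $\R^d\times E$, independent of $\beta$, and put $\xi_s:=(J_s|_E)^{-\top}\xi_0$. Thus
\[
 \dot\xi_s=-KM_s(Z_s)^\top\xi_s,\qquad M_s:=\nabla\theta_s|_E,\qquad\operatorname{tr}M_s=0.
\]
A matrix $A$ of determinant one satisfies $\|A^{-1}\|\le\|A\|^{k-1}$. Since $T^{-1}\log\|J_T\|$ is bounded for fixed $K$, Fatou's lemma gives
\begin{equation}\label{eq:growth}
 \limsup_{T\to\infty}\frac1T\bE\log(1+|\xi_T|)\le d\Lambda.
\end{equation}
Let $p_s(z,\xi)$ be the density of $(Z_s,\xi_s)$, let $\mu_s(z)$ be the density of $Z_s$, and put $f_s:=p_s/\mu_s$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item The densities are smooth and positive. Every product
\[
 \partial^{\alpha_0}\mu_s(z)\prod_{i=1}^n\partial^{\alpha_i}f_s(z,\xi^i)
\]
of spatial derivatives is a Schwartz function of $(z,\xi^1,\dots,\xi^n)$, locally uniformly in $s$.
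\item We have $\bE|Z_s|^2+\|\mu_s\|_2\le C$. In particular, there is an open ball $D\supset\{|z|\le R\}$, independent of $K$ and $\theta$, with $\int_D\mu_s\ge1/2$ for all $s$.
\item The quantities $I_s:=\iint|\nabla_zp_s|^2/p_s$ and $L_s:=\int_D|\nabla\log\mu_s|^2\dd z$ satisfy
\[
 \limsup_{T\to\infty}\frac1T\int_0^T(I_s+L_s)\dd s\le C.
\]
\end{enumerate}
\end{lemma}

Let $p^{(n)}:=\mu(z)\prod_{i=1}^nf(z,\xi^i)$. This is the joint density of the position and of $n$ conditionally independent copies of $\xi$. Put $\sigma^i:=\nabla_z\log f(z,\xi^i)$. Given $z$, the $\sigma^i$ are independent and centered, so
\begin{equation}\label{eq:fisher-n}
 \int|\sigma^i|^2p^{(n)}\le I_s,\qquad \int\frac{|\nabla_zp^{(n)}|^2}{p^{(n)}}\le nI_s.
\end{equation}
The forward equations for $p$ and $\mu$ give
\[
 \partial_sf=\tfrac12\Delta_zf+(\nabla\log\mu+z/2-K\theta_s)\cdot\nabla_zf+KM_s^\top\xi\cdot\nabla_\xi f.
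\]
By the product rule,
\begin{equation}\label{eq:copies}
 \partial_sp^{(n)}=\mathcal L^*p^{(n)}-p^{(n)}\sum_{i<j}\sigma^i\cdot\sigma^j,
\end{equation}
where
\[
 \mathcal L:=\tfrac12\Delta_z+(-z/2+K\theta_s)\cdot\nabla_z-K\sum_{i=1}^nM_s^\top\xi^i\cdot\nabla_{\xi^i}.
\]
By Lemma~\ref{lem:basic}(i), equation \eqref{eq:copies} can be tested against any tempered distribution.

\subsection{The determinant}

Fix $(s,z)$. For real Schwartz functions $h,h'$ on $E$ with integral zero, define the symmetric bilinear form
\[
 \cQ_{s,z}(h,h'):=-\int_{E^k}\log|\det(\xi^1,\dots,\xi^k)|\;h(\xi^1)h'(\xi^2)\prod_{i=3}^kf_s(z,\xi^i)\dd\xi^1\cdots\mathrm d\xi^k.
\]
Let $\gamma$ be the standard Gaussian density. The next lemma reduces $\cQ_{s,z}$ to the classical logarithmic energy on the circle.

\begin{lemma}\label{lem:form}
The form $\cQ_{s,z}$ is nonnegative. If $\gamma'$ is a centered Gaussian density with covariance between $e^{-2N}I$ and $I$, then
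\[
 \cQ_{s,z}(\gamma'-\gamma,\gamma'-\gamma)\le N.
\]
\end{lemma}

\begin{proof}
Fix linearly independent $\xi^3,\dots,\xi^k$, and let $\Pi$ be the orthogonal projection onto their orthogonal complement in $E$, which is a plane. Let $\vartheta(\xi)$ be the polar angle of $\Pi\xi$. Up to a factor independent of $\xi^1,\xi^2$, the absolute value of the determinant is
\[
 |\Pi\xi^1|\,|\Pi\xi^2|\,\bigl|\sin\bigl(\vartheta(\xi^1)-\vartheta(\xi^2)\bigr)\bigr|.
\]
As $\int h=0$, only the sine contributes. We have $-\log|2\sin x|=\sum_{n\ge1}n^{-1}\cos2nx$ in $L^2$, and the angular marginal of $h$ is bounded. Hence the integral over $\xi^1,\xi^2$ in $\cQ_{s,z}(h,h)$ equals
\begin{equation}\label{eq:circle}
 \sum_{n\ge1}\frac1n\Bigl|\int e^{2in\vartheta(\xi)}h(\xi)\dd\xi\Bigr|^2\ge0.
\end{equation}

Under $\gamma$ the angle is uniform. Under $\gamma'$, the vector $\Pi\xi$ is Gaussian, and the ratio $\kappa$ of its principal standard deviations lies in $[1,e^N]$. Its slope in the principal axes is a Cauchy variable. Therefore $2\vartheta$ has a Poisson kernel as its law, with $n$-th Fourier coefficient of modulus $\bigl(\frac{\kappa-1}{\kappa+1}\bigr)^n$. For $h=\gamma'-\gamma$, the sum \eqref{eq:circle} is thus $\log\frac{(\kappa+1)^2}{4\kappa}\le\log\kappa\le N$. It remains to integrate over $\xi^3,\dots,\xi^k$.
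\end{proof}

Each $\partial_{z_i}f_s(z,\cdot)$ has integral zero, so we may put
\[
 Q_s:=\sum_{i=1}^d\int\cQ_{s,z}\bigl(\partial_{z_i}f_s,\partial_{z_i}f_s\bigr)\,\mu_s(z)\dd z\ge0.
\]

\begin{proposition}[Monotonicity formula]\label{prop:det}
We have
\begin{equation}\label{eq:mono}
 \frac{\mathrm d}{\mathrm ds}\int\log|\det(\xi^1,\dots,\xi^k)|\;p_s^{(k)}=\binom k2Q_s.
\end{equation}
Consequently, $\limsup_{T\to\infty}T^{-1}\int_0^TQ_s\dd s\le C$.
\end{proposition}

\begin{proof}
The function $\Psi:=\log|\det|$ is locally integrable and tempered. It does not depend on $z$ and is invariant under the simultaneous action of $SL(E)$ on the $\xi^i$. As $\operatorname{tr}M_s=0$, we have $\mathcal L\Psi=0$ in distributions. Testing \eqref{eq:copies} against $\Psi$ and using its symmetry gives \eqref{eq:mono}. At time zero the integral in \eqref{eq:mono} is a finite constant. At time $T$ it is at most $k\,\bE\log(1+|\xi_T|)$, by Hadamard's inequality. Now apply \eqref{eq:growth}.
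\end{proof}

Define $v=v(\xi^2,\dots,\xi^k)\in E$ by
\[
 \xi\cdot v=\det(\xi,\xi^2,\dots,\xi^k),\qquad \xi\in E.
\]
It is nonzero almost everywhere. Let $\nu_s$ be the law of $(z,[v])\in\R^d\times\PP$ when $(z,\xi^2,\dots,\xi^k)$ has density $p_s^{(k-1)}$.

We need three pieces of notation. For a field $B$ with flow $\phi_t$, let $\widehat B$ be the generator of the flow $(z,[v])\mapsto(\phi_t(z),[\nabla\phi_t(z)v])$. For a probability $\nu$ on $\R^d\times\PP$, its Fisher information in $z$ is
\[
 \mathcal I(\nu):=\sup\Bigl\{\int\bigl(2\Div_z\zeta-|\zeta|^2\bigr)\dd\nu:\ \zeta\in C_c^\infty(\R^d\times\PP;\R^d)\Bigr\}.
\]
This functional is convex and weakly lower semicontinuous. Finally, for a subspace $V\subset\R^d$ and $N\ge1$, let $S_N$ be the linear map equal to $e^{-N}I$ on $V$ and to $I$ on $V^\perp$, and put
\[
 \chi_{V,N}([v]):=\frac1N\log\frac{|v|}{|S_Nv|}.
\]
These functions are continuous, satisfy $\mathbf 1_{\PP(V)}\le\chi_{V,N}\le1$, and converge pointwise to $\mathbf 1_{\PP(V)}$.

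\begin{lemma}\label{lem:nu}
We have $\mathcal I(\nu_s)\le dI_s$, and for $\varphi\in C_c^\infty(\R^d\times\PP)$,
\begin{equation}\label{eq:almost}
 \Bigl|\frac{\mathrm d}{\mathrm ds}\int\varphi\dd\nu_s-K\int\widehat\theta_s\varphi\dd\nu_s\Bigr|\le C_\varphi(1+I_s).
\end{equation}
For all $V$ and $N$, the conditional mean $G_s(z)$ of $\chi_{V,N}$ given $z$ under $\nu_s$ satisfies
\begin{equation}\label{eq:flat}
 \int|\nabla G_s|^2\mu_s\dd z\le\frac{d^2}N\,Q_s.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from integration by parts in $z$ and \eqref{eq:fisher-n}.

If $A\in SL(E)$ and each $\xi^i$ is replaced by $A^{-\top}\xi^i$, then $v$ is replaced by $Av$. Hence, in distributions,
\[
 \mathcal L\bigl(\varphi(z,[v])\bigr)=\bigl(\tfrac12\Delta_z\varphi-\tfrac12z\cdot\nabla_z\varphi+K\widehat\theta_s\varphi\bigr)(z,[v]).
\]
Together with \eqref{eq:copies} and \eqref{eq:fisher-n}, this gives \eqref{eq:almost}.

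Let $\gamma'$ be the centered Gaussian density on $E$ under which $\xi\cdot v$ has variance $|S_Nv|^2$ for every $v\in E$. Then $\int\log|\xi\cdot v|\,(\gamma'-\gamma)(\xi)\dd\xi=-N\chi_{V,N}([v])$, so
\[
 NG_s(z)=-\int\log|\det(\xi^1,\dots,\xi^k)|\,(\gamma'-\gamma)(\xi^1)\prod_{i=2}^kf_s(z,\xi^i)\dd\xi^1\cdots\mathrm d\xi^k.
\]
Thus $N\partial_{z_i}G_s=(k-1)\cQ_{s,z}(\gamma'-\gamma,\partial_{z_i}f_s)$. The Cauchy--Schwarz inequality for $\cQ_{s,z}$ and Lemma~\ref{lem:form} yield \eqref{eq:flat}.
\end{proof}

\subsection{The large-amplitude limit}

The factor $1/N$ in \eqref{eq:flat} is responsible for property (c) below.

\begin{proposition}\label{prop:limit}
Let $\alpha>0$ and $|K_n|\to\infty$. Suppose that $\theta^n\in\HH$ is $(K_n,\Lambda)$-slow and $\alpha$-active. Then there are a nonzero divergence-free $B\in C_c^\infty(D;\R^d)$ and a probability $\nu$ on $\R^d\times\PP$, with $\nu(D\times\PP)>0$, such that:
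\begin{enumerate}[(a)]
\item $\nu$ is invariant under the flow of $\widehat B$;
\item $\mathcal I(\nu)<\infty$;
\item for every subspace $V$ with $\nu(D\times\PP(V))>0$, there is $\psi\in H^1(D)$ such that
\[
 \nu\bigl(\mathrm dz\times\PP(V)\bigr)\ge e^{\psi(z)}\dd z\qquad\text{on }D.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We apply the preceding construction to $(K_n,\theta^n)$, and mostly omit $n$ from the notation.

\emph{Choice of an interval.} By Lemma~\ref{lem:basic} and Proposition~\ref{prop:det}, the upper time average of $H_s:=I_s+L_s+Q_s$ is at most some $C_*$. The lower time average of
\[
 \|\theta_s^n\|_d-\frac\alpha2-\frac\alpha{4C_*}H_s
\]
is therefore positive. So this function has nonnegative mean on some interval $U_n$ of length $|K_n|^{-1/2}$. On $U_n$ the mean of $H_s$ is at most $4C_*b_*/\alpha$, and $\|\theta^n_{s_n}\|_d\ge\alpha/2$ for some $s_n\in U_n$. Let $\nu^n$ be the mean of $\nu_s$ over $U_n$. Along a subsequence, $\theta^n_{s_n}\to B\ne0$ smoothly and, by Lemma~\ref{lem:basic}(ii), $\nu^n\to\nu$ weakly. The $z$-marginal of $\nu$ has an $L^2$ density, so $\nu(D\times\PP)\ge1/2$.

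\emph{Proof of (a) and (b).} Integrate \eqref{eq:almost} over $U_n$ and divide by $|K_n|\,|U_n|$, which tends to infinity. Since $\theta^n_s\to B$ in $C^1$ uniformly on $U_n$, we get $\int\widehat B\varphi\dd\nu=0$ for all $\varphi$. This is (a). Property (b) follows from $\mathcal I(\nu_s)\le dI_s$, convexity and lower semicontinuity.

\emph{Proof of (c).} Let $w:=\nu(D\times\PP(V))>0$. Constants may now depend on $w$, but not on $n$ or $N$. Fix $N$ and let $G_s$ be as in Lemma~\ref{lem:nu}. For large $n$, the mean of $\int_DG_s\mu_s\le1$ over $U_n$ is at least $w/2$. Hence
\[
 U_n':=\Bigl\{s\in U_n:\int_DG_s\mu_s\ge w/4\Bigr\}\quad\text{satisfies}\quad|U_n'|\ge\frac w4|U_n|.
\]
Put $\bar\mu_s:=\min\{\mu_s,1\}$ and $\psi_s:=\log(G_s\bar\mu_s+N^{-1/2})\le\log2$. Since $\bar\mu_s\le\sqrt{\mu_s}$,
\[
 |\nabla\psi_s|\le|\nabla\log\mu_s|+\sqrt{N\mu_s}\,|\nabla G_s|.
\]
Thus \eqref{eq:flat} gives $\|\nabla\psi_s\|_{L^2(D)}^2\le CH_s$.

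Next, $G_s\mu_s\le(G_s\bar\mu_s)^{1/2}(1+\mu_s)$ and $\|\mu_s\|_2\le C$. For $s\in U_n'$ it follows that $\int_DG_s\bar\mu_s\ge c>0$. Hence $|\psi_s|\le C$ on a subset of $D$ whose measure is bounded below, and Poincar\'e's inequality gives $\|\psi_s\|_{H^1(D)}^2\le C(1+H_s)$. The mean $\psi^{n,N}$ of $\psi_s$ over $U_n'$ is therefore bounded in $H^1(D)$, uniformly in $n$ and $N$. By Jensen's inequality, for $0\le\varphi\in C_c(D)$,
\[
 \int\varphi(z)\chi_{V,N}([v])\dd\nu^n+N^{-1/2}\int\varphi\dd z\ge\frac w4\int\varphi\,e^{\psi^{n,N}}\dd z.
\]
Let first $n\to\infty$ and then $N\to\infty$, each time using Rellich's theorem and Fatou's lemma along a subsequence. After absorbing $w/4$ into the exponent, we obtain (c).
\end{proof}

\section{Rigidity of the limiting flow}\label{sec:rigid}

This section is deterministic. It shows that the objects in Proposition~\ref{prop:limit} cannot exist.

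\begin{theorem}\label{thm:rigid}
Let $D$ be an open ball and let $B\in C_c^\infty(D;\R^d)$ be divergence-free. If a probability $\nu$ with $\nu(D\times\PP)>0$ satisfies (a)--(c) of Proposition~\ref{prop:limit}, then $B=0$.
\end{theorem}

The flow $\phi_t$ of $B$ preserves $D$ and Lebesgue measure. We restrict $\nu$ to $D\times\PP$ and denote the marginal of this restriction on $\PP$ by $\mathfrak m$.

\subsection{The invariant metric}

Choose a subspace $V$ of least dimension with $\mathfrak m(\PP(V))>0$. Let $\mathfrak m_V$ be the restriction of $\mathfrak m$ to $\PP(V)$, and put $\mathcal H:=L^2(\mathfrak m_V)$.

\begin{lemma}\label{lem:u}
The field $B$ takes its values in $V$, and $A_t(z):=\nabla\phi_t(z)|_V$ belongs to $SL(V)$. There are $u\in H^1(D;\mathcal H)$ and $\psi\in H^1(D)$ such that $\|u\|_{\mathcal H}^2\ge e^\psi$ and
\begin{equation}\label{eq:equiv}
 A_t(z)_\#\bigl(u(z)^2\mathfrak m_V\bigr)=u(\phi_tz)^2\mathfrak m_V\qquad\text{for a.e. }(z,t).
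\end{equation}
\end{lemma}

\begin{proof}
By (b) and the Riesz representation theorem, $\nabla_z\nu=\sigma\nu$ for some $\sigma\in L^2(\nu;\R^d)$. Disintegrate $\nu$ over $\mathfrak m$. Almost every conditional measure on $D$ then has a finite measure as its gradient. It therefore has a density $\rho$, and $\nabla\rho=\sigma\rho$. It follows that $\sqrt\rho\in H^1(D)$, with $4\int|\nabla\sqrt\rho|^2=\int|\sigma|^2\rho$. Consequently
\[
 \nu=\nu_z\dd z,\qquad \nu_z=\tilde u(z)^2\mathfrak m,\qquad\tilde u\in H^1(D;L^2(\mathfrak m)).
\]
By (a), $\nabla\phi_t(z)_\#\nu_z=\nu_{\phi_tz}$ for almost every $(z,t)$. By (c), $\nu_z(\PP(V))\ge e^{\psi(z)}>0$ for almost every $z$.

By the minimality of $\dim V$, two distinct subspaces of this dimension meet in an $\mathfrak m$-null set. So only countably many of them are charged by $\mathfrak m$. For almost every $z$, the smooth curve $t\mapsto\nabla\phi_t(z)V$ lies in this countable family for almost every $t$. Its derivative vanishes almost everywhere on each level set, so the curve is constant. Thus $\nabla B(z)V\subset V$ for almost every $z$, and by continuity for all $z$. The first assertion now follows from \eqref{eq:range}. For the second, take for $u(z)$ the restriction of $\tilde u(z)$ to $\PP(V)$.
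\end{proof}

We convert $u$ into a metric by means of Tyler's scatter functional \cite{Ty}. The convexity argument below is that of \cite{AMR}. Let $\mathcal P$ be the symmetric space of inner products on $V$ with determinant one.

\begin{lemma}\label{lem:tyler}
There is a smooth map $\mathsf g:\mathcal H\setminus\{0\}\to\mathcal P$ such that, if $A\in SL(V)$ and $A_\#(h^2\mathfrak m_V)=\tilde h^2\mathfrak m_V$, then $\mathsf g(h)=\mathsf g(\tilde h)(A\,\cdot,A\,\cdot)$.
\end{lemma}

\begin{proof}
For $h\ne0$ put
\[
 \Phi_h(g):=\int\log\frac{g(v,v)}{|v|^2}\,h^2\dd\mathfrak m_V,\qquad g\in\mathcal P.
\]
In a suitable basis, a nonconstant geodesic of $\mathcal P$ has the form $g_r(v,v)=\sum_ie^{rc_i}v_i^2$, with $\sum c_i=0$ and $c\ne0$. For $v$ outside finitely many proper subspaces, $r\mapsto\log g_r(v,v)$ has positive second derivative and has slope $\max c_i>0$ at $+\infty$. Proper subspaces of $V$ are $\mathfrak m_V$-null. Hence $\Phi_h$ has positive definite Hessian and tends to infinity along every ray. It therefore has a unique minimizer $\mathsf g(h)$. Since $\Phi_h(g)$ is smooth in $(h,g)$, the implicit function theorem shows that $\mathsf g$ is smooth. Finally, $\Phi_{\tilde h}(g)-\Phi_h(g(A\,\cdot,A\,\cdot))$ does not depend on $g$, which gives the last assertion.
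\end{proof}

We fix representatives following Fuglede \cite{Fu}. Choose smooth $(u_n,\psi_n)$ converging to $(u,\psi)$ so fast that
\[
 \Sigma:=\sum_n\bigl(\|u_n-u\|^2+\|\nabla u_n-\nabla u\|^2+|\psi_n-\psi|^2+|\nabla\psi_n-\nabla\psi|^2\bigr)\in L^1(D).
\]
Then redefine $u$ and $\psi$ as the pointwise limits wherever these exist. Call a smooth curve $c$ in $D$ \emph{regular} if $\Sigma\circ c$ is locally integrable. Along a regular curve the approximations converge locally in $H^1$, and hence locally uniformly. So $u\circ c$ and $\psi\circ c$ are locally absolutely continuous and obey the chain rule.

Fix a unit vector $e\in V$. By Fubini's theorem and volume preservation, almost every line $y(r)=y(0)+re$, restricted to $D$, has the following properties:
\begin{enumerate}[(L1)]
\item the curves $y$ and, for almost every $t$, $\phi_t\circ y$ are regular;
\item $u$ vanishes nowhere on these curves;
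\item for almost every $r$, the orbit $t\mapsto\phi_t(y(r))$ is regular.
\end{enumerate}
Property (L2) holds because $\|u\|^2\ge e^\psi$ almost everywhere on these curves, and both sides are continuous along them.

Put $g_z:=\mathsf g(u(z))$. By \eqref{eq:equiv} and Lemma~\ref{lem:tyler},
\begin{equation}\label{eq:iso}
 g_{\phi_tz}\bigl(A_t(z)\xi,A_t(z)\eta\bigr)=g_z(\xi,\eta),\qquad\xi,\eta\in V,
\end{equation}
for almost every $(z,t)$. Let $\mathsf C_z:V\times V\to V$ be the Christoffel symbols of $g$ on $z+V$, computed from the derivatives $\partial_\xi g:=D\mathsf g(u)\partial_\xi u$, $\xi\in V$. Define
\[
 \Omega_z\xi:=\partial_\xi B(z)+\mathsf C_z(\xi,B(z)),\qquad\xi\in V.
\]

\begin{lemma}\label{lem:two}
For almost every $(z,t)$ and all $\xi,\eta\in V$, with $A_t=A_t(z)$,
\begin{align}
 (\partial_\xi A_t)\eta&=A_t\mathsf C_z(\xi,\eta)-\mathsf C_{\phi_tz}(A_t\xi,A_t\eta),\label{eq:space}\\
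 (\partial_tA_t)\xi&=A_t\Omega_z\xi-\mathsf C_{\phi_tz}\bigl(A_t\xi,A_tB(z)\bigr).\label{eq:time}
\end{align}
\end{lemma}

\begin{proof}
By (L1) and (L2) for the vectors of a basis of $V$, we may differentiate \eqref{eq:iso} in these directions. Let $T(\xi,\eta)$ be the difference of the two sides of \eqref{eq:space}. The differentiated identity says that the form $g_{\phi_tz}(T(\xi,\eta),A_t\eta')$ is skew in $(\eta,\eta')$. It is symmetric in $(\xi,\eta)$, because $(\partial_\xi A_t)\eta=\partial_\xi\partial_\eta\phi_t$. A trilinear form with these two symmetries vanishes, which proves \eqref{eq:space}.

Since $\partial_t\phi_t=B\circ\phi_t=A_tB$, we have $(\partial_tA_t)\xi=(\partial_\xi A_t)B+A_t\partial_\xi B$. Inserting \eqref{eq:space} gives \eqref{eq:time}.
\end{proof}

\subsection{Unique continuation}

Near a point where $B$ and $\nabla B$ vanish, \eqref{eq:space} keeps $A_t$ close to the identity for most $t$. On the other hand, \eqref{eq:time} moves $A_t$ away from the identity unless $\Omega$ is controlled by $B$. We now make this precise.

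\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Put $\Gamma:=\|\nabla u\|\in L^2(D)$ and
\[
 \Gamma^*(z):=\Gamma(z)+\sup_{\tau>0}\frac1\tau\int_0^\tau\Gamma(\phi_tz)\dd t.
\]
The maximal ergodic theorem gives $\Gamma^*\in L^2(D)$. Recall also that $\nabla B=0$ almost everywhere on $\{B=0\}$. Hence almost every line $y$ in direction $e$ satisfies, besides (L1)--(L3):
\begin{enumerate}[(L1)]\setcounter{enumi}{3}
\item $\Gamma^*\circ y$ is integrable;
\item \eqref{eq:iso}--\eqref{eq:time} hold at $(y(r),t)$ for almost every $(r,t)$;
\item $\nabla B(y(r))=0$ for almost every $r$ with $B(y(r))=0$.
\end{enumerate}

Suppose that $B\ne0$. Then some such line meets $\{B\ne0\}$. Parametrize it so that
\begin{equation}\label{eq:first}
 \inf\{r:B(y(r))\ne0\}=0.
\end{equation}
By (L6) and continuity, $B$ and $\nabla B$ vanish at $y(0)$. Thus $\phi_t(y(0))=y(0)$ and $A_t(y(0))=I$ for all $t$.

By (L2), $u_0:=u(y(0))\ne0$. Choose an open ball $\mathcal O\subset\mathcal H$ about $u_0$ on which $\mathsf g$, the inverse matrix $\mathsf g^{-1}$ and $D\mathsf g$ are bounded. Whenever \eqref{eq:iso} holds and $u(z),u(\phi_tz)\in\mathcal O$, we have
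\begin{equation}\label{eq:local}
 \|A_t(z)\|\le C,\qquad\|\mathsf C_z\|\le C\Gamma(z),\qquad\|\mathsf C_{\phi_tz}\|\le C\Gamma(\phi_tz).
\end{equation}
Below, $C$ depends only on these bounds, and $\eps>0$ is small in terms of $C$ and the radius of $\mathcal O$. Choose $r_0>0$ with $y([0,r_0])\subset D$ and
\begin{equation}\label{eq:r0}
 \int_0^{r_0}\Gamma^*(y(r))\dd r<\eps/2.
\end{equation}
In particular $\|u(y(r))-u_0\|\le\eps$ on $[0,r_0]$.

\emph{Step 1: variation along the line.} Call $t>0$ \emph{good} if $\phi_t\circ y$ is regular, the identities in (L5) hold for almost every $r$, and
\[
 \int_0^{r_0}\Gamma(\phi_ty(r))\dd r\le\eps.
\]
By \eqref{eq:r0} and Chebyshev's inequality, the times in $[0,\tau]$ that are not good have measure less than $\tau/2$. Hence every interval $[\tau/2,\tau]$, $\tau>0$, contains a good time.

Let $t$ be good. The curve $r\mapsto u(\phi_ty(r))$ starts at $u_0$, and $\partial_r\phi_t(y(r))=A_te$. By \eqref{eq:local}, its speed is at most $C\Gamma(\phi_ty(r))$ until it leaves $\mathcal O$. It therefore moves by at most $C\eps$, and stays in $\mathcal O$ on $[0,r_0]$. Integrating \eqref{eq:space} along the line, we obtain
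\begin{equation}\label{eq:near}
 \|A_t(y(r))-I\|\le C\eps,\qquad0\le r\le r_0,\quad t\text{ good}.
\end{equation}

\emph{Step 2: variation along an orbit.} We claim that, for almost every $r\in[0,r_0]$, the point $z=y(r)$ satisfies
\begin{equation}\label{eq:omega}
 \|\Omega_z\|\le\eps^{-1}\Gamma^*(z)|B(z)|.
\end{equation}
Take $r$ such that the orbit of $z$ is regular and the identities in (L5) hold for almost every $t$. If \eqref{eq:omega} fails, put $\tau:=\|\Omega_z\|^{-1}$. Then
\[
 |B(z)|\int_0^\tau\Gamma(\phi_tz)\dd t\le\tau\,\Gamma^*(z)|B(z)|<\eps.
\]
Since $\partial_t\phi_tz=A_tB(z)$, the curve $t\mapsto u(\phi_tz)$ has speed at most $C|B(z)|\Gamma(\phi_tz)$ until it leaves $\mathcal O$. So it stays in $\mathcal O$ on $[0,\tau]$. Duhamel's formula for \eqref{eq:time}, together with \eqref{eq:local}, gives
\[
 \|A_t(z)-e^{t\Omega_z}\|\le C\eps,\qquad0\le t\le\tau.
\]
Choose a good $t\in[\tau/2,\tau]$. Then \eqref{eq:near} yields $\|e^{t\Omega_z}-I\|\le C\eps$. But $x:=\|t\Omega_z\|$ lies in $[1/2,1]$, so the exponential series gives $\|e^{t\Omega_z}-I\|\ge1+2x-e^x\ge1/4$. For small $\eps$ this is impossible, and \eqref{eq:omega} follows.

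\emph{Step 3: conclusion.} By \eqref{eq:omega}, \eqref{eq:local} and the definition of $\Omega_z$,
\[
 \Bigl|\frac{\mathrm d}{\mathrm dr}B(y(r))\Bigr|\le(C+\eps^{-1})\,\Gamma^*(y(r))\,|B(y(r))|\qquad\text{for a.e. }r\in[0,r_0].
\]
As $B(y(0))=0$, Gronwall's inequality shows that $B\circ y=0$ on $[0,r_0]$. This contradicts \eqref{eq:first}.
\end{proof}

\section{Failure of strong solvability at large amplitude}\label{sec:end}

Proposition~\ref{prop:limit} and Theorem~\ref{thm:rigid} together give the following statement.

\begin{corollary}\label{cor:noslow}
For all $\alpha,\Lambda>0$ there is $K_0=K_0(\HH,\alpha,\Lambda)>0$ such that, for $|K|\ge K_0$, no path in $\HH$ is both $\alpha$-active and $(K,\Lambda)$-slow.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $K_0$ be given by Corollary~\ref{cor:noslow} with $\alpha=\ell(b)/2$ and $\Lambda=b_*/\ell(b)$. For $|K|\ge K_0$, Proposition~\ref{prop:slow} shows that there is no strong solution on $[0,1]$. A strong solution on $[0,\tau]$ would extend to one on $[0,1]$, because $b$ is Lipschitz on $[\tau,1]\times\R^d$. Finally, pathwise uniqueness would imply strong existence, by Lemma~\ref{lem:weak} and the Yamada--Watanabe theorem.
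\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lyap}]
The diffusion has a unique invariant probability, which has a positive density; see \cite[Lemma 5.1]{LZ}. By the subadditive ergodic theorem, $T^{-1}\log\|J_T\|\to\lambda_K+\frac12$ almost surely, for Lebesgue almost every initial point. The constant path $\theta_s\equiv B$ is thus $(K,\lambda_K+\frac12)$-slow and $\|B\|_d$-active. By Corollary~\ref{cor:noslow}, $\lambda_K+\frac12$ exceeds any given $\Lambda$ when $|K|$ is large.
\end{proof}

\appendix

\section{Estimates for the densities}\label{app}

Parts (ii) and (iii) below use the $L^2$ estimate of Nash \cite{Na} and the logarithmic estimate of Moser \cite{Mo}. The drift $K\theta_s$ drops out of both. The bound on $I_s$ is a time-dependent form of the Fisher information identity of \cite{BBP}.

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
\emph{(i) Smoothness and decay.} In this step $s$ ranges over a bounded interval and constants may depend on $K$. Let $\Phi_s$ be the flow of $Z$, let $\tilde J_s(z)$ be $J_s|_E$ along the trajectory ending at $z$, and let $\varpi(z)$ be the standard Gaussian density evaluated at $\Phi_s^{-1}(z)$. Since $\det\nabla\Phi_s=e^{-ds/2}$ and $\det\tilde J_s=1$,
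\[
 p_s(z,\xi)=e^{ds/2}\,\bE\bigl[\varpi(z)\,\gamma(\tilde J_s(z)^\top\xi)\bigr],\qquad\mu_s(z)=e^{ds/2}\,\bE\,\varpi(z).
\]
The noise is additive, so $\nabla\Phi_s^{-1}$, $\tilde J_s^{\pm1}$ and all their derivatives in $z$ have deterministic bounds. Also $|\Phi_s^{-1}(z)-e^{s/2}z|\le C(1+\sup_{r\le s}|\beta_r|)$. It follows that $\mu_s$ and $p_s$ have Gaussian upper and lower bounds.

Differentiating $\varpi$ produces polynomial factors in $\Phi_s^{-1}(z)$, which are bounded by $C_\eps\varpi^{-\eps}$ for every $\eps\in(0,1)$. By Jensen's inequality,
\[
 |\partial^\alpha\mu_s|\le C\mu_s^{1-\eps},\qquad|\partial^\alpha p_s|\le C\mu_s^{1-\eps}e^{-c|\xi|^2}.
\]
As $\eps$ is arbitrary, $|\partial^\alpha f_s|\le C\mu_s^{-\eps}e^{-c|\xi|^2}$ for every $\eps>0$. This proves (i). These bounds also justify the integrations by parts below.

\emph{(ii) Uniform bounds.} Let $U\ge0$ be smooth, with $U=0$ for $|z|\le R$ and $U=|z|^2$ for $|z|\ge R+1$. Then $\theta_s\cdot\nabla U=0$ and $\frac12\Delta U-\frac12z\cdot\nabla U\le C-U$. Hence $\bE U(Z_s)\le C$, independently of $K$. Since $\Div\theta_s=0$,
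\[
 \frac{\mathrm d}{\mathrm ds}\|\mu_s\|_2^2=-\|\nabla\mu_s\|_2^2+\frac d2\|\mu_s\|_2^2\le-c\|\mu_s\|_2^{2+4/d}+\frac d2\|\mu_s\|_2^2,
\]
by Nash's inequality and $\|\mu_s\|_1=1$. This bounds $\|\mu_s\|_2$.

\emph{(iii) Time averages.} The drift of $(Z,\xi)$ has divergence $-d/2$. The entropy $h_s:=-\iint p_s\log p_s$ therefore satisfies $\dot h_s=\frac12I_s-\frac d2$. Comparing $p_T$ with the probability density proportional to $e^{-|z|^2}(1+|\xi|)^{-d-1}$ in Gibbs' inequality, we find
\[
 h_T\le C+\bE|Z_T|^2+(d+1)\,\bE\log(1+|\xi_T|).
\]
The bound for $I_s$ now follows from (ii) and \eqref{eq:growth}.

For $L_s$, use the equation
\[
 \partial_s\log\mu_s=\tfrac12\Delta\log\mu_s+\tfrac12|\nabla\log\mu_s|^2+\tfrac d2+(z/2-K\theta_s)\cdot\nabla\log\mu_s.
\]
Choose $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1$ and $\chi=1$ on $D$. Then $\chi^2\theta_s=\theta_s$ is divergence-free, so the term containing $K$ vanishes upon integration against $\chi^2$. Young's inequality gives
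\[
 \frac{\mathrm d}{\mathrm ds}\int\chi^2\log\mu_s\ge\frac14\int\chi^2|\nabla\log\mu_s|^2-C.
\]
Since $\int\chi^2\log\mu_T\le\int\mu_T=1$, we conclude that $\int_0^TL_s\dd s\le C(1+T)$.
\end{proof}

\end{document}
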